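\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\begin{center}
{\Large $BF$ Theories and the Torsion of 2-links}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute to all orders the perturbative expectation value of the surface
observables of 4-dimensional $BF$ theory, for every smooth long 2-link and
every Lie algebra. After the addition of local counterterms, each involving a
single component, the result is the Reidemeister torsion of the complement
with coefficients in non-commuting power series. The bulk propagator is
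arbitrary for a 2-knot and is taken to be one-sided for a 2-link with several
components. The expectation value is trivial for all compact gauge groups. For
affine groups it detects 2-links whose components are unknotted and whose
Alexander modules are those of the trivial link.
\end{abstract}

\section{Introduction}

Witten \cite{W} showed that the Wilson lines of Chern--Simons theory yield
invariants of links in 3 dimensions. Cotta-Ramusino and Martellini \cite{CM}
proposed that in 4 dimensions this role should be played by $BF$ theory, with
observables attached to knotted 2-spheres. Integrating formally over the field
$B$, they argued that the expectation value is a torsion of the complement,
and is therefore related to the Alexander invariant. Their argument is
heuristic, and it neglects the holonomies along the surface.

Cattaneo and Rossi \cite{CR} later gave such an observable a precise
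perturbative form, as a series of configuration space integrals extending an
invariant of Bott \cite{B}. For 2-knots they showed that the third-order term
is invariant after a correction, and Watanabe \cite{Wa} related this term to
the Alexander polynomial in the ribbon case. Leturcq \cite{L} expressed the
whole series through Alexander polynomials, for a large class of
odd-dimensional knots and, using special propagators attached to a Seifert
hypersurface, for even-dimensional knots. In even dimensions he deferred the
independence of the choice of propagators to a later paper, which to our
knowledge has not appeared.

A knot carries only one element of the Lie algebra, so all these computations
are in effect commutative. With several components the theory is truly
non-abelian, and much less is known. Bar-Natan constructed a non-commutative
invariant of ribbon 2-links and speculated that it evaluates $BF$ theory
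\cite{BN1}. He also gave a reduction of the Feynman integrals in the ribbon
case, which he describes as semi-rigorous, and raised the question of what
they give for general 2-links \cite{BN2}.

In this paper we evaluate the series for \emph{all} long 2-links, ribbon or
not. We construct counterterms that make it an isotopy invariant in every
order, and we prove that it then equals the logarithm of a non-commutative
Reidemeister torsion. For one component this establishes Leturcq's formula for
the original covariant integrals of \cite{CR}. For several components both the
invariance and the formula appear to be new.

The proof uses the picture of a 2-link as a movie, which was already brought
into the subject in \cite{CM}. We deform the propagators until they point
forward in time, apart from a term of finite rank. Loops made only of
forward propagators vanish, and what remains is a finite determinant indexed
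by the births, saddles and deaths of the movie. Morse-theoretic propagators go
back to Fukaya \cite{F}, and the link between abelian $BF$ theory and torsion
goes back to Schwarz \cite{S}. Determinants with values in cyclic words occur
in 3-dimensional topology in \cite{GK,NSS}.

We take the Feynman rules as the definition of the theory, and we discard the
first-order term, a self-linking integral which is not invariant \cite{CR}.
For two or more components we require the bulk propagator to be supported in a
hemisphere of directions. This removes all contributions from infinity, and we
make no claim for other propagators in that case.

\section{2-links and their torsion}

Let $\Sigma$ be the disjoint union of $m$ planes $\Sigma_1,\dots,\Sigma_m$. A
\emph{long 2-link} is a smooth embedding $f:\Sigma\to\R^4$ such that
$f(u)=(u^1,u^2,i,0)$ for $u\in\Sigma_i$ outside a compact set. Isotopies have
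compact support. We call the first coordinate $t=y^1$ of $\R^4$ \emph{time},
and we also write $t$ for $t\circ f$.

Let $X$ be the complement of $f(\Sigma)$ and let $X_-=X\cap\{t\le t_0\}$, with
$t_0$ very negative. The space $X_-$ retracts to a wedge of positively
oriented meridians $\mu_1,\dots,\mu_m$, joined to a base point through the
region $y^4<0$. The Thom isomorphism gives $H_*(X,X_-;\mathbb Z)=0$.

Let $R=\R\langle\langle x_1,\dots,x_m\rangle\rangle$. By Stallings' theorem
\cite{St}, the map $\pi_1X_-\to\pi_1X$ is an isomorphism on all lower central
quotients. Hence there is a unique representation $\rho$ of $\pi_1X$, by
exponentials of Lie series, with
\[ \rho(\mu_i)=e^{x_i}. \]
It defines a local system of free right $R$-modules of rank one. The cochain
complex $C^*(X,X_-;\rho)$ is acyclic, because it becomes acyclic when the
$x_i$ are set to zero.

Let $\tr$ be the projection of $R$ onto series of \emph{cyclic words of length
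at least two}. It kills constants, commutators and Lie series. We extend it to
matrices by summing the diagonal. For an invertible matrix $U$ over $R$ put
\[ \ld U=\tr\log\bigl(U(0)^{-1}U\bigr). \]
By the Campbell--Hausdorff formula $\ld$ is a homomorphism. It vanishes on
real matrices and on the image of $\rho$.

For a based acyclic complex over $R$, let $\T$ be the image under $\ld$ of its
torsion \cite{M}. The sign is chosen so that a single differential $U$ from
degree $p$ to degree $p+1$ gives $(-1)^p\ld U$. Write the differential as
$\partial=\partial_0+W$, with $\partial_0$ real and $W(0)=0$, and let $h$ be a
real contraction of $\partial_0$ with $h^2=0$. Then
\begin{equation}\label{tors}
\T=\Str\log(1+hW),
\end{equation}
where $\Str$ is the alternating sum of $\tr$ over the degrees. Indeed $1+hW$
equals $h\partial$ on the image of $h$ and is the identity on the quotient, so
(\ref{tors}) is the usual alternating product of minors.

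We set $\T(f)=\T\bigl(C^*(X,X_-;\rho)\bigr)$, using any triangulation of a
compact exterior. This is an isotopy invariant.

\section{$BF$ theories and their surface observables}

Let $\mathfrak g$ be a finite-dimensional Lie algebra. The action of
\cite{CR}, with one surface term for each component, is
\[ \int_{\R^4}\langle B,F_A\rangle+
\int_\Sigma\langle\xi,\,d_{f^*A}\beta+f^*B\rangle , \]
where the function $\xi$ tends to $\Xi_i\in\mathfrak g$ at infinity on
$\Sigma_i$. The fields $B$ and $\beta$ appear linearly and impose
\begin{equation}\label{gauss}
dA+A^2+f_*\xi=0,\qquad d\xi+[f^*A,\xi]=0 .
\end{equation}
Here $f_*\xi$ is the current defined by
$\int\alpha\wedge f_*\xi=\int_\Sigma f^*\alpha\wedge\xi$. The expectation
value is the superdeterminant of the linearization of (\ref{gauss}). We write
its expansion universally, with $x_i$ in place of $\Xi_i$. The logarithm of
the expectation value for $\mathfrak g$ is recovered by substituting
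$\ad\Xi_i$ for $x_i$ and taking the trace on $\mathfrak g$.

A \emph{gauge} consists of two forms:
\begin{enumerate}
\item a 3-form $\omega$ on $S^3$ with integral 1, which we pull back to
$\R^4\setminus0$;
\item a closed 1-form $k$ on the real blow-up of the diagonal in
$\bigsqcup_i\Sigma_i\times\Sigma_i$, whose boundary value $\eta$ has integral
1 on each fiber of the unit tangent bundle.
\end{enumerate}
The gauge is \emph{standard} if $k$ is the pullback of a form $\eta$ on $S^1$
by the direction of $u-u'$. We always assume one of the following:
\begin{enumerate}
\item[(A)] $\omega$ is supported in the open hemisphere $y^4>0$;
\item[(B)] $m=1$, and $k$ is standard outside a compact set.
\end{enumerate}
The round volume forms of \cite{CR} give a standard gauge of type (B). The
operators
\[ (K\alpha)(y)=\int_{y'}\omega(y-y')\wedge\alpha(y'),\qquad
(k\zeta)(u)=\int_{u'}k(u,u')\wedge\zeta(u') \]
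satisfy $[d,K]=1$ and $[d,k]=1$ on compactly supported forms. All commutators
are graded.

Let $x$ be the function equal to $x_i$ on $\Sigma_i$. The equations
\begin{equation}\label{trees}
A=-K(f_*\xi+A^2),\qquad \xi=x-k[f^*A,\xi]
\end{equation}
define $A$ and $\xi$ recursively as sums over trees, with Lie series as
coefficients. On pairs consisting of a form on $\R^4$ and a form on $\Sigma$
consider
\[ d_0=\begin{pmatrix}d&0\\0&-d\end{pmatrix},\quad
G=\begin{pmatrix}K&0\\0&-k\end{pmatrix},\quad
V=\begin{pmatrix}A&f_*\\ \xi f^*&-f^*A\end{pmatrix}, \]
where $A$ and $\xi$ act by left multiplication. The linearization of
(\ref{gauss}) is $d_0+V$, and the sum of the connected diagrams is
\begin{equation}\label{Z}
Z(f)=\sum_{r\ge2}\frac{(-1)^{r-1}}{r}\,\Str\,(GV)^r .
\end{equation}
The supertrace of a kernel is the integral of its $\tr$ over the diagonal,
with a minus sign for the second block. Each term of (\ref{Z}) stands for one
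integral, over configurations of distinct points, of the wedge product of its
propagators in the order in which they are written.

The corresponding graphs consist of a directed cycle with trees growing into
it. Edges run from $y'$ to $y$, or from $u'$ to $u$. There are three kinds of
vertices:
\begin{enumerate}
\item \emph{bulk} vertices in $\R^4$, with two incoming $K$-edges and one
outgoing $K$-edge;
\item \emph{emitting} vertices on $\Sigma$ (the factors $f_*$), with one
surface input and one outgoing $K$-edge;
\item \emph{absorbing} vertices on $\Sigma$ (the factors $f^*$), with one
incoming $K$-edge, one surface input and one outgoing $k$-edge.
\end{enumerate}
A \emph{surface input} is a $k$-edge or a constant $x_i$. There are finitely
many graphs of each degree in the $x_i$. For $m=1$ all brackets vanish, so
$\xi=x$ and $A=-Kf_*x$. Only cycles with one-edge legs then remain, and these
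are the Bott--Cattaneo--Rossi graphs.

The integrands extend smoothly to the Bott--Taubes compactifications, which
are manifolds with corners \cite[Appendix]{BT}. In case (B) one also
compactifies at infinity, as in \cite{Wa,L}.

In case (A) the integrands have compact support. To see this, choose a closed
convex cone $C$ containing the support of $\omega$, with $y^4>0$ on
$C\setminus0$. A cycle made only of bulk vertices has zero integrand. In any
other graph every vertex lies on a chain of $K$-edges joining two points of
$f(\Sigma)$, and the difference of these points is in $C\setminus0$. But $y^4$
is bounded on $f(\Sigma)$ and vanishes outside a compact subset of it, so such
chains stay in a compact set. The same argument applies to trees whose end
point stays in a compact set. In particular $A$ is a smooth form on $X$. The
symbol $f^*A$ denotes the same sum of trees with the end point on $\Sigma$; in
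case (A) it is smooth with compact support.

Let $\Inj$ be the space of injective linear maps $\R^2\to\R^4$. We can now
state the result.

\begin{theorem}
Let $(\omega,\eta)$ be a standard gauge of type {\rm(A)} or {\rm(B)}. There
are 2-forms $\sigma_q$ on $\Inj$, for $q\ge2$, depending only on $\omega$ and
$\eta$, such that for every long 2-link
\begin{equation}\label{main}
Z(f)+\sum_{i=1}^m\sum_{q\ge2}\tr(x_i^q)\int_{\Sigma_i}(df)^*\sigma_q=\T(f).
\end{equation}
In particular the left-hand side is an isotopy invariant and is independent of
the gauge. The coefficient in $Z$ of a cyclic word involving two or more
different letters needs no correction.
\end{theorem}

The proof occupies Sections 4 to 7.

\section{Integration by parts}

We consider paths of gauges $(\omega+d(s\gamma),\,k+d(sg))$, with $s\in[0,1]$.
In case (A) the 2-form $\gamma$ is supported in the hemisphere, and in case
(B) the function $g$ has compact support. All forms now depend on $s$, and $d$
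includes the derivative in $s$.

Besides trees and cycles we shall need, in case (A), \emph{lines}. These are
the terms of $(1+G_0V)^{-1}\zeta$, where $\zeta$ is a smooth form on $\Sigma$
and $G_0$ is obtained from $G$ by adding a smooth kernel to $k$. A line is
either evaluated at a point of $X$, or followed by $V$ and integrated against
a smooth form on $\Sigma$.

\begin{lemma}\label{stokes}
The exterior derivative of the sums of trees, lines and cycles is given by the
Leibniz rule, using $[d,K]=[d,k]=1$ and the fact that $d$ commutes with $f^*$
and $f_*$, with two modifications:
\begin{enumerate}
\item terms containing $f^*f_*$, and terms in which the cycle is contracted to
one vertex, are omitted;
\item $dZ$ has the additional term $\sum_{q\ge2}\int_\Sigma\tr(\xi^q)\,\Omega_q$.
\end{enumerate}
Here $\Omega_q$ is the 3-form on $\Sigma\times[0,1]$ obtained by integrating
the Bott--Cattaneo--Rossi graphs of degree $q$ over configurations collapsed
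to a point of the surface.
\end{lemma}

\begin{proof}
We apply Stokes' theorem. On a face at finite distance, a set $S$ of at least
two vertices collapses to a point. The fiber of the face is the space of
infinitesimal configurations of $S$ modulo translations and dilations, with
the surface vertices lying in the tangent plane.

Let $\Gamma_S$ be the graph formed by $S$ and the edges joining its vertices.
For lines we expand each $k$ as the propagator of $G_0$ plus a smooth kernel,
and we count smooth kernels as edges outside $\Gamma_S$. Forms on outside
edges do not depend on the fiber coordinates. Every vertex has at most one
outgoing edge, so a connected $\Gamma_S$ either is a rooted tree or contains
the whole cycle. We go through the cases in order, each excluding the previous
ones.
\begin{enumerate}
\item \emph{$\Gamma_S$ is disconnected.} The integrand is unchanged when one
component is translated. At least a plane of such translations is available,
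so the integrand vanishes.

\item \emph{$\Gamma_S$ is one edge, not joining an emitting vertex to an
absorbing one.} The fiber is $S^3$ or $S^1$, and the edge integrates to 1.
This is the contribution of the delta function in $d\omega$ or $dk$, that is,
a term of the Leibniz rule.

\item \emph{Some vertex $w$ has its outgoing edge in $\Gamma_S$ and an
incoming $K$-edge outside $\Gamma_S$.} If $w$ has no other edge in $\Gamma_S$,
then $|S|\ge3$. We can slide $w$ along its edge without changing the
integrand, which therefore vanishes. Otherwise the edges of $\Gamma_S$ at $w$
form a path $w'\to w\to w''$, and both are of the same type. Kontsevich's
involution $w\mapsto w'+w''-w$ \cite{K} preserves the orientation and
exchanges the two forms, which have odd degree. The integral vanishes. No
antipodal symmetry of $\omega$ or $\eta$ is used.

\item \emph{$\Gamma_S$ is a tree.} It contains a bulk or absorbing vertex all
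of whose incoming $K$-edges are in $\Gamma_S$, for otherwise we would be in
case 2 or 3. Take such a vertex $w$ with no other one upstream in $\Gamma_S$.
Its $K$-edges come from emitting vertices. The surface inputs of these
vertices, and that of $w$ if it has one, are outside $\Gamma_S$.

If $w$ is a bulk vertex, exchanging the positions of the two emitting vertices
preserves the orientation and exchanges two 3-forms, so the integral vanishes.
If $w$ is absorbing, we exchange the two surface inputs, which are now
attached at the same point. Within a tree this reverses a bracket. On a line
or a cycle it pairs the two terms
\begin{equation}\label{pair}
k\,(f^*Kf_*\xi)\,\zeta\qquad\hbox{and}\qquad -k\,\xi\,f^*Kf_*\zeta
\end{equation}
in the expansion in powers of $-GV$, where $\zeta$ is the preceding part of
the line or cycle. These terms cancel on the face. In a cycle, marking $w$
removes the factor $1/r$, so the coefficients agree.

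\item \emph{$\Gamma_S$ contains the cycle.} All edges entering $\Gamma_S$ are
now surface inputs. Summing over what is attached to them inserts the value of
$\xi$ at the point of collapse. Brackets of $\xi$ with itself vanish, and we
obtain $\tr(\xi^q)\Omega_q$. The term $q=1$ is zero because $\xi$ is a Lie
series.
\end{enumerate}

In case (B) there are also faces on which a set $S$ of vertices of a
Bott--Cattaneo--Rossi graph goes to infinity. Let $D$ be four times the number
of bulk vertices in $S$ plus twice the number of surface vertices. The forms
on the edges meeting $S$ are pulled back from the product of $[0,1]$ with a
configuration space of dimension $D-1$.

Divide the degree of each $K$-edge as 2 at its source and 1 at its target, and
put the degree of each $k$-edge at its source. Each vertex then receives its
own dimension. So the total degree of the edges meeting $S$ exceeds $D$,
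unless no edge enters $S$ and no $K$-edge leaves it. In that case $S$ is the
whole graph, and the integrand vanishes by invariance under translations along
the plane.
\end{proof}

In applying the lemma we may use the multiplicativity of $f^*$ and the formula
$f_*(\zeta f^*\alpha)=(f_*\zeta)\alpha$, since the two sides of either
identity describe the same integral.

Put $E=f_*\xi+A^2$ and $E'=[f^*A,\xi]$. By (\ref{trees}),
\[ d\xi=-E'+k\,dE',\qquad dA=-E+K\,dE . \]
Suppose that (\ref{gauss}) holds in degrees less than $q$. In degree $q$ the
Jacobi identity gives $dE'=-[f^*f_*\xi,\xi]$, which is omitted. Hence
$d\xi=-E'$, and then $dE=-f_*E'+f_*E'=0$. By induction (\ref{gauss}) holds in
the calculus of Lemma~\ref{stokes}. Equivalently,
\begin{equation}\label{square}
(d_0+V)^2=0 .
\end{equation}
In particular \emph{$d+A$ is a flat connection on $X$}, and $\tr\xi^q$ is
locally constant on $\Sigma\times[0,1]$.

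In case (A), for fixed $s$, the form $E'=-d\xi$ is closed with compact
support. It is therefore the differential of a compactly supported function,
and $kE'$ equals this function. So $\xi=x$ outside a compact set. In both
cases we conclude that
\begin{equation}\label{trxi}
\tr\xi^q=\tr x_i^q\qquad\hbox{on }\Sigma_i .
\end{equation}

Finally, (\ref{square}) gives $[d_0,GV]=V+GV^2$. Write
$T_j=\Str((GV)^jGV^2)$. The $r$-th term of (\ref{Z}) has derivative
$(-1)^{r-1}(T_{r-2}+T_{r-1})$, with $T_0$ omitted. The sum telescopes to zero,
and only the collapsed cycles are left:
\begin{equation}\label{anomaly}
Z|_{s=1}-Z|_{s=0}=\sum_i\sum_{q\ge2}\tr(x_i^q)\int_{\Sigma_i\times[0,1]}\Omega_q .
\end{equation}

\section{Causal gauges and counterterms}

A \emph{future cone} is a closed circular cone $C$ such that $t>0$ and $y^4>0$
on $C\setminus0$. If $u$ is not a critical point of $t$, let $J_u$ be the
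closed arc of unit tangent vectors making an angle at least $\pi/4$ with the
gradient of $t$. We call a form \emph{basic} if it is pulled back from
$\Sigma$, or from $\Sigma\times[0,1]$ in the case of a path.

A gauge, or a path of gauges, is \emph{causal} for $C$ if:
\begin{enumerate}
\item $\omega$ is supported in $C$;
\item over a neighborhood of the closed set $\{u:df(T_u\Sigma)\cap C\neq0\}$,
the form $\eta$ agrees on the arcs $J_u$ with a basic form.
\end{enumerate}

\begin{lemma}\label{causal}
Along a causal path, $\Omega_q=0$ for all $q\ge2$.
\end{lemma}

\begin{proof}
A cycle of bulk vertices has zero integrand. Every other graph contains a
chain of $K$-edges between two surface vertices. Hence $\Omega_q$ vanishes
wherever the tangent plane meets $C$ only in $0$.

Near the remaining points write $\eta=\theta+\eta'$, with $\theta$ basic and
$\eta'$ zero on the arcs, and expand. All $k$-edges lie on the cycle. A term
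without $\theta$ vanishes, because $t$ would increase strictly around the
cycle. A term with two factors $\theta$ vanishes because
$\theta\wedge\theta=0$.

In a term with one factor $\theta$, consider what follows that edge. It may be
an emitting vertex and then a bulk vertex with a leg. This gives zero, by the
exchange of two emitting vertices. Otherwise it is one of the two expressions
(\ref{pair}), with $\zeta$ basic, and these cancel. Both occur in (\ref{Z}),
since for $q\ge2$ the shorter cycle still has at least two vertices.
\end{proof}

We now construct the counterterms. Let $(\omega,\eta)$ be a standard gauge.
Fix a future cone $C_1$ and a form $\omega_1=\omega+d\gamma$ supported in its
interior. In case (A) take $\gamma$ supported in the hemisphere.

For $\ell\in\Inj$ with $t\circ\ell\ne0$, define the arc $J_\ell$ as above and
let $b(\ell)$ be its midpoint. The function
\begin{equation}\label{g}
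g(e,\ell)=-\int_{b(\ell)}^e\eta,\qquad e\in J_\ell ,
\end{equation}
satisfies $\eta+dg=b^*\eta$ on the arcs. Extend it to a smooth function on
$S^1\times\Inj$ which agrees with (\ref{g}) near the set where
$\ell(\R^2)\cap C_1\ne0$ and which vanishes near the standard inclusion.

Given $f$, extend $g(e,df(u))$ from the boundary to a compactly supported
function $\tilde g$ on the blow-up. Then $(\omega_1,k_1)$, with
$k_1=k+d\tilde g$, is causal for $C_1$.

Along the path $(\omega+d(s\gamma),k+d(s\tilde g))$, the data entering
$\Omega_q$ are pulled back by $df$ from $\Inj\times[0,1]$. So $\Omega_q$ is
the pullback of a 3-form on $\Inj\times[0,1]$ that does not depend on $f$. We
define $\sigma_q$ as its integral over $[0,1]$. By (\ref{anomaly}), \emph{the
left-hand side of {\rm(\ref{main})} equals $Z$ in the gauge $(\omega_1,k_1)$.}

Next let $(\omega_2,k_2)$ be any gauge that is causal for a future cone
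$C\subset C_1$. We can pass from $\omega_1$ to $\omega_2$ inside $C_1$,
keeping $k_1$ fixed, and this path is causal for $C_1$.

The blow-up of $\Sigma_i\times\Sigma_i$ retracts to a circle, on which
$k_2-k_1$ has period zero. Thus $k_2-k_1=dg'$. Over the neighborhood in
condition 2, $dg'$ is basic on the arcs, so $g'$ is constant on each arc.
Hence the path $k_1+d(sg')$ is causal for $C$. By Lemma~\ref{causal}, $Z$ has
the same value in the two gauges.

It therefore remains to prove $Z=\T$ in one such gauge. Both sides of
(\ref{main}) are continuous along a smooth isotopy, so we may assume that $t$
is a Morse function on $\Sigma$ with distinct critical values.

\section{Movies and a finite-dimensional determinant}

Choose $v$ in the interior of $C_1$ so that, for each critical point $c$, the
line $f(c)+\R v$ meets $f(\Sigma)$ only at $f(c)$. The excluded directions
form a set of measure zero. The vector $v$ is not tangent to the surface at
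$c$, since $t(v)>0$. By compactness there are a narrow future cone
$C\subset C_1$ around $v$ and small disjoint discs $U_c$ around the critical
points such that
\begin{equation}\label{discs}
(f(u)\pm C)\cap f(\Sigma)=\{f(u)\},\quad df(T_u\Sigma)\cap C=0
\qquad(u\in U_c).
\end{equation}
We take $\omega$ supported in $C$. Then \emph{a chain of $K$-edges joining two
points of the surface neither begins nor ends in a disc.} In particular
$f^*A=0$ on $U_c$, and $\xi$ has there a constant value $\xi_c$.

Choose a metric on $\Sigma$ which is Euclidean at infinity and in Morse
charts, and whose gradient flow is Morse--Smale. Let $(\M,\partial_0)$ be the
Morse cochain complex, with the critical points as a basis, graded by the
index $\lambda(c)$. It is a direct sum over the components of $\Sigma$. Each
summand computes the cohomology of a plane relative to a half-plane, and so is
acyclic.

\begin{lemma}\label{morse}
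For small $\epsilon>0$ there are chain maps $\iota$ from $\M$ to smooth forms
and $p$ from compactly supported forms to $\M$, and a smooth 1-form $k_0$ on
the blow-up, with the following properties.
\begin{enumerate}
\item $[d,k_0]=1-\iota p$.
\item On the support of $k_0(u,u')$ we have $t(u)\ge t(u')-O(\epsilon)$. If
$u$ and $u'$ are outside the discs, then $t(u)\ge t(u')$.
\item $\iota(c)$ is supported within $\epsilon$ of the closure of the
ascending manifold of $c$, and is Poincar\'e dual to this manifold near $c$.
The coefficient of $c$ in $p$ is integration against a smooth form supported
within $\epsilon$ of the closure of the descending manifold.
\item Outside smaller discs $U'_c$, the boundary value of $k_0$ is basic on
the arcs $J_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (\ref{g}) to the round form on $S^1$ and subtract a basic form. This
gives a form $\eta_0$ on the unit tangent bundle, with fiber integral 1 and
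with $d\eta_0$ basic, which vanishes on the arcs $J_u$ outside the $U'_c$.
There $d\eta_0=0$ as well.

Extend $\eta_0$ by a cutoff in $|u-u'|$ to a form $k'$ supported within
$\epsilon$ of the diagonal. Then $[d,k']=1-P$, where $P$ has a smooth kernel,
also supported within $\epsilon$ of the diagonal. For small $\epsilon$ both
kernels vanish when $t(u)<t(u')$ and at least one of the two points is outside
the discs $U_c$.

We next use a theorem of Harvey and Lawson
\cite[Remark 3.2, Theorems 4.1 and 4.2]{HL}. For a gradient flow of the above
kind, integration along flow lines defines an operator $T$ from forms to
currents with
\[ [d,T]=1-\iota'p' . \]
Here $\iota'(c)$ is the current of the ascending manifold, $p'$ integrates
over the descending manifolds, and both are chain maps. The kernel of $T$ is
supported in $t(u)\ge t(u')$. The theorem is stated for compact manifolds. To
apply it, close an arbitrarily large square in $\Sigma_i$ to a sphere, adding
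one minimum and one maximum; these contribute nothing over the square.

Now put
\[ k_0=k'+Pk'+PTP,\qquad \iota=P\iota',\qquad p=p'P . \]
The kernels of $Pk'$ and $PTP$ are smooth, and
\[ [d,k_0]=(1-P)+(P-P^2)+(P^2-\iota p)=1-\iota p. \]
The other assertions follow from the supports of the factors, and from the
fact that $k'$ is a homotopy from $P$ to $1$ that moves supports by at most
$\epsilon$.
\end{proof}

Let $h$ be a contraction of $\M$ with $h^2=0$ that preserves the components.
Then
\[ k=k_0+\iota hp \]
satisfies $[d,k]=1$. By (\ref{discs}) and property 4, the gauge $(\omega,k)$
is causal for $C$. We use this gauge from now on.

Let $G_0$ be $G$ with $k_0$ in place of $k$. Regard $\iota$ and $p$ as acting
in the second block. Accordingly let $\M'$ be $\M$ with degrees raised by one,
with differential $-\partial_0$ and contraction $-h$. Define sums of lines
\[ \Psi=(1+G_0V)^{-1}\iota,\qquad W=pV\Psi,\qquad\partial=-\partial_0+W . \]
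Thus $W$ is a finite matrix over $R$ with $W(0)=0$.

Substitute $G=G_0+\iota(-h)p$ on the edges of the cycle in (\ref{Z}). All
surface vertices of the cycle lie outside the discs. If only $G_0$ occurs,
then $t$ is non-decreasing around the cycle, by property 2. This happens only
on a set of measure zero, so these terms vanish. We cut the other cycles at
the edges $\iota(-h)p$ and use Fubini's theorem to obtain
\begin{equation}\label{finite}
Z=\Str_{\M'}\log\bigl(1+(-h)W\bigr).
\end{equation}
The right-hand side also contains a cycle with one vertex. Its coefficient is
a Lie series, which $\tr$ kills.

We have $\Psi=\iota-G_0V\Psi$ and $[d_0,G_0]=1-\iota p$. Also
$d_0V=-V(d_0+V)$, by (\ref{square}). Lemma~\ref{stokes} then gives
\[ (d_0+V)\Psi=\iota\partial-G_0V(d_0+V)\Psi . \]
Solving this recursion we find
\begin{equation}\label{chain}
(d_0+V)\Psi=\Psi\partial .
\end{equation}
It follows that
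\[ -\partial_0W=p\,d_0V\Psi=-pV\Psi\partial=-W\partial , \]
that is, $\partial^2=0$. Comparing (\ref{finite}) with (\ref{tors}) we see
that \emph{$Z$ is the torsion $\T$ of the finite complex
$(\M'\otimes R,\partial)$.}

\section{Path integrals and the torsion of a 2-link}

We now identify this finite complex with the twisted complex of the
complement.

In $X_-$ the form $A$ vanishes for $y^4<0$. Near the $i$-th plane it equals
$\alpha x_i$, where
\[ \alpha=-Kf_*1 \]
is closed on $X$ and has period $-1$ on a positive meridian. So the holonomy
of $d+A$ along $\mu_i$ is $e^{x_i}$. By uniqueness, the holonomy
representation is $\rho$.

Let $\Phi(c)$ be the first component of $\Psi(c)$, a smooth form of degree
$\lambda(c)+1$ on $X$. By (\ref{chain}), $\Phi$ is a chain map from
$(\M'\otimes R,\partial)$ to the de Rham complex of $d+A$.

\paragraph{The time filtration.}
Choose $\kappa>0$, independent of $\epsilon$, such that the intervals
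$[t(c)-2\kappa,t(c)+2\kappa]$ are disjoint, and such that the parts of the
ascending and descending manifolds of $c$ within these levels lie in the
interior of $U_c$. Take $\epsilon\ll\kappa$.

If a line starting from $\iota(c)$ has an absorbing vertex on its main path,
then its first vertex is outside the discs. That vertex is therefore above the
level $t(c)+\kappa$. Lemma~\ref{morse} now shows that:
\begin{enumerate}
\item $\partial c$ involves only critical points later than $c$;
\item the second component of $\Psi(c)$ equals $\iota(c)$ below the level
$t(c)+\kappa/2$;
\item $\Phi(c)$ vanishes below the level $t(c)-O(\epsilon)$.
\end{enumerate}

Put $X_c^\pm=X\cap\{t\le t(c)\pm\kappa/2\}$, and triangulate a compact
exterior compatibly with these subspaces. Integration of $\Phi$ over simplices
gives a chain map
\[ \M'\otimes R\longrightarrow C^*(X,X_-;\rho) \]
that preserves the filtrations by time.

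Between critical levels the complement is a product. The space $X_c^+$ is
obtained from $X_c^-$ by attaching one handle of index $\lambda(c)+1$, whose
core is the product of the descending disc of $c$ with a meridian
\cite[\S6.2]{GS}. So on the graded piece belonging to $c$ our chain map is
multiplication by an element $a_c\in R$, the twisted integral of $\Phi(c)$
over this core.

\begin{lemma}\label{local}
Up to a sign and a holonomy factor, $a_c=(1-e^{-\xi_c})/\xi_c$.
\end{lemma}

\begin{proof}
Near $f(c)$ use coordinates $y=f(u)+n$, where $n$ lies in a fixed transverse
plane containing $v$, and put $r=|n|$. Let $D_c\subset U_c$ be the descending
disc, cut at the level $t(c)-\kappa$.

We represent the core by the tube $D_c\times\{r=\delta\}$, slit where $n$
points along $-v$, together with two walls that run from the slit in the
direction $-v$ into $X_c^-$. By (\ref{discs}) the walls miss $f(\Sigma)+C$, so
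$A$ and $\Phi(c)$ vanish on them. The integral does not depend on $\delta$,
because $\Phi(c)$ is a cocycle of $(X_c^+,X_c^-)$. We let $\delta$ tend to
zero.

For $y$ close to $f(D_c)$, the backward cone $y-C$ meets $f(\Sigma)+C$ only at
distance $O(r)$ from $y$. In this region $\xi=\xi_c$ on the surface and
$\alpha\wedge\alpha=0$, so (\ref{trees}) gives $A=\alpha\xi_c$. By item 2
above,
\[ \Phi(c)=\sum_{j\ge0}\Phi_j\,\xi_c^j,\qquad
\Phi_0=-Kf_*\iota(c),\qquad \Phi_{j+1}=-K(\alpha\wedge\Phi_j). \]

In the integrals defining $\alpha$ and $\Phi_0$, replace the surface by its
tangent plane at $u$, and replace $\iota(c)$ by its value at $u$. This changes
the integrands by $O(r^{-2})$ on a set of area $O(r^2)$, so it changes the
integrals by $O(1)$.

In the resulting flat model, translation invariance shows that $\alpha$ is a
combination of $dn^1$ and $dn^2$, of size $O(1/r)$. Put $z=(u-u',n)$ and
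substitute $du'^a=du^a-dz^a$ in $\iota(c)$. A term containing $dz^a$ gives a
multiple of $d^4z$ when multiplied by $\omega(z)$. After integration over $u'$
it therefore contains $dn^1\wedge dn^2$. Consequently
\[ \Phi_0=\alpha\wedge\iota(c)+dn^1\wedge dn^2\wedge O(1/r)+O(1),
\qquad \alpha\wedge\Phi_0=O(1/r). \]
The operator $K$ takes forms of size $O(1/r)$ to bounded forms, since scaling
gives
\[ \int_{|y'-y|\le O(r)}|y-y'|^{-3}\,r(y')^{-1}\,d^4y'=O(1). \]
By induction $\Phi_j=O(1)$ for all $j\ge1$.

The tube has volume $O(\delta)$, and $dn^1\wedge dn^2$ restricts to zero on
it. So only $\alpha\wedge\iota(c)$ survives in the limit. On the slit tube
$\alpha=d\chi$, where $\chi=0$ on one wall and $\chi=-1$ on the other. The
connection is trivialized by $e^{\chi\xi_c}$, and we obtain
\[ \int e^{\chi\xi_c}\,d\chi\wedge\iota(c)
=\pm\frac{1-e^{-\xi_c}}{\xi_c}\int_{D_c}\iota(c). \]
The last integral is $\pm1$, by property 3 of Lemma~\ref{morse}.
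\end{proof}

Each $a_c$ is invertible, so our filtered map is an equivalence on every
graded piece. Torsion is additive in short exact sequences
\cite[Theorem 3.1]{M}. Applying this to the mapping cone gives
\[ \T(f)-Z=\pm\sum_c(-1)^{\lambda(c)}\ld a_c . \]
By Lemma~\ref{local} and (\ref{trxi}), for $c\in\Sigma_i$ we have
\[ \ld a_c=\tr\log\frac{1-e^{-x_i}}{x_i}, \]
which depends only on $i$. The Morse complex of $\Sigma_i$ is acyclic, so
$\sum_{c\in\Sigma_i}(-1)^{\lambda(c)}=0$. Hence $Z=\T(f)$ in this gauge, and
the Theorem is proved.

\section{Gauge groups and Alexander invariants}

From now on ``expectation value'' means the exponential of the left-hand side
of (\ref{main}), evaluated on a Lie algebra.

Let $*$ be the anti-automorphism of $R$ with $x_i^*=-x_i$, so that
$\rho(g)^*=\rho(g)^{-1}$. We use Milnor's duality \cite[\S10]{M}, which
follows by turning a handle decomposition upside down. For an oriented
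$n$-dimensional cobordism $Y$ from $N$ to $N'$ that is acyclic relative to
$N$, it reads
\[ \T(Y,N')=(-1)^{n-1}\,\T(Y,N)^* . \]

Replace $X$ by the compact exterior of the link in a box. The tubes around the
components are glued to the outer boundary with the zero framing. So
$\partial X$ is the same as for the trivial link, namely the double of the
handlebody $X_-$. Its two halves collapse to wedges of circles that are
homotopic in $\partial X$. The torsions of $X$ relative to the two halves are
therefore equal, and duality gives
\begin{equation}\label{dual}
\T(f)^*=-\T(f).
\end{equation}
A symmetry of this kind was anticipated for ribbon links in \cite{BN2}. We
draw three consequences.

\begin{enumerate}
\item \emph{2-knots.} For $m=1$ the torsion is the alternating product of the
orders of the Alexander modules, and the two non-trivial modules are dual
\cite{M2}. If $\Delta$ is the order of the first rational Alexander module,
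then for every 2-knot the corrected series of \cite{CR} is
\[ \pm\log\frac{\Delta(e^x)}{\Delta(e^{-x})} \]
modulo constant and linear terms. The sign depends only on the convention for
the variable of $\Delta$. The ratio has modulus one for imaginary $x$. What
the theory measures is thus the phase of the torsion, which the positive
Ray--Singer torsion proposed in \cite{CM} does not retain.

\item \emph{The choice of the group.} Suppose that $\mathfrak g$ has a
non-degenerate invariant symmetric form. Then every $\ad\Xi_i$ is skew, and a
word has the same trace as its image under $*$. By (\ref{dual}), \emph{the
expectation value is $1$ for every 2-link.} This covers all compact groups, in
particular the groups $SU(n)$ and $SO(n)$ considered in \cite{CM}.

Take instead $\mathfrak g=\mathfrak{gl}_N\ltimes\R^N$, with
$\Xi_i\in\mathfrak{gl}_N$. The trace over $\mathfrak{gl}_N$ contributes zero,
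and what remains is $\T(f)$ evaluated on the matrices $\Xi_i$. Traces of
matrices of arbitrary size separate cyclic words. So \emph{the affine groups
recover the whole of $\T(f)$.}

\item \emph{Links invisible to the Alexander modules.} Let
$a=\sum_j\epsilon_jg_j$ be an element of the integral group ring of the free
group on the $\mu_i$, with $\epsilon_j=\pm1$ and $\sum_j\epsilon_j=1$. We use
a handle construction of the kind introduced by Sumners \cite{Su}.

Let $X_0$ be the exterior of the trivial link. Form $Y$ by attaching to the
top of $X_0\times[0,1]$ a 1-handle, with generator $z$, and a 2-handle along
$\prod_jg_jz^{\epsilon_j}g_j^{-1}$. When the components are filled in, this
curve becomes homotopic, hence isotopic, to $z$, and the handles cancel. The
top of $Y$ is therefore the exterior $X$ of a long 2-link $f_a$.

The representation $\rho$ extends over $Y$ with $\rho(z)=1$, and the cellular
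complex of $(Y,X_0)$ has the single differential $a$. Additivity gives
$\T(X,X_-)=\T(Y,X_0)-\T(Y,X)$. By duality in dimension 5,
\[ \T(f_a)=\pm\bigl(\ld\rho(a)-(\ld\rho(a))^*\bigr). \]

Now take $m=2$ and $a=1+(g-1)^3$, with $g=\mu_1\mu_2\mu_1^{-1}\mu_2^{-1}$.
Filling in either component kills $g$, so the handles cancel and the other
component is unknotted. The abelianization of $a$ is 1. Hence both $X_0\to Y$
and, by duality, $X\to Y$ induce isomorphisms on the homology of the universal
abelian covers. All Alexander modules of $f_a$ are thus those of the trivial
link. Nevertheless
\[ \T(f_a)=\pm2\tr[x_1,x_2]^3+\dots
=\pm6\tr\bigl(x_1^2x_2^2x_1x_2-x_1^2x_2x_1x_2^2\bigr)+\dots, \]
and the two cyclic words on the right are distinct. \emph{The sixth order of
$BF$ theory distinguishes this 2-link from the trivial one.}
\end{enumerate}

\end{document}
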